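\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tS}{\widetilde{Sq}}
\newcommand{\tL}{\widetilde{Lf}}
\newcommand{\row}[1]{\|#1\|_{\mathrm{row}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title[Volumes of cones of forms of growing degree]{Asymptotic Volumes of Nonnegative Polynomials, Sums of Squares and Powers of Linear Forms of Growing Degree}
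\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman found the orders of the volume radii of the natural bases of three cones of forms of fixed degree $2k$ in $n$ variables: nonnegative forms, sums of squares, and sums of powers of linear forms. We prove asymptotic formulas for all three radii, with exact constants, as $n$ and $k$ tend to infinity in an arbitrary way. The formulas are correct up to absolute factors for every $n$ and $k$. The constant for sums of squares is a function of $k/n^2$, given by a variational problem from free probability.
\end{abstract}
\maketitle

\section{Introduction}

Write $P_{n,2k}$ for the space of real forms of degree $2k$ in $n$ variables, where $n\ge2$ and $k\ge1$. It contains the convex cones
\[
Lf\subseteq Sq\subseteq C
\]
of sums of $2k$-th powers of linear forms, sums of squares, and nonnegative forms. By Hilbert's theorem \cite{hilbert}, $Sq=C$ exactly when $n=2$, $k=1$ or $(n,k)=(3,2)$.

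Blekherman \cite{blek} compared these cones through their sections by the hyperplane of forms with average $1$ on the unit sphere. For fixed $k$ he showed that the sections of $C$, $Sq$ and $Lf$ have volume radii of orders $n^{-1/2}$, $n^{-k/2}$ and $n^{-k+1/2+o(1)}$. Barvinok and Blekherman \cite{bb} improved the lower bound for $C$ to $c/\sqrt{n\log(2k+1)}$. Erg\"ur \cite{ergur} refined the estimates and extended them to multihomogeneous forms, and Klep, McCullough, \v Sivic and Zalar \cite{kmsz} treated biforms. These estimates do not determine the dependence on the degree. For sums of squares, the upper and lower bounds known to us differ by a factor at least exponential in $k$.

We determine the three radii up to absolute factors for all $n$ and $k$, and up to a factor $1+o(1)$ when both are large. The main work concerns sums of squares, whose behavior changes when $k$ reaches the order $n^2$. Below this scale the volume is accounted for by squares of harmonic forms of degree $k$. Above it, about $k/n^2$ harmonic components take part.

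\section{Main Theorems}

We regard forms as functions on $S^{n-1}$. The inner product is $\langle f,g\rangle=\int fg\,d\sigma$, where $\sigma$ is the invariant probability measure, and $|f|$ is the corresponding norm. Let $M\subset P_{n,2k}$ be the hyperplane of forms with integral $0$. Put
\[
\tC=\{f\in M: 1+f\in C\},
\]
and define $\tS$ and $\tL$ in the same way. The volume radius of a body $K$ in a Euclidean space with unit ball $\BB$ is
\[
\vr K=(\Vol K/\Vol\BB)^{1/\dim K}.
\]
Let $N_a=\binom{n+a-1}{a}=\dim P_{n,a}$. The space $H_a$ of spherical harmonics of degree $a$ has dimension $d_a=N_a-N_{a-2}$. Throughout,
\[
m=\min(n,k),\quad \nu=\frac n2-1,\quad \tau=\frac k{n^2},\quad D=\dim M,\quad p_j=\frac{d_{2k-2j}}{D}.
\]
The numbers $p_0,\dots,p_{k-1}$ add up to $1$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants unless we say otherwise. The symbol $\sim$ means that the ratio tends to $1$ along every sequence of pairs $(n,k)$ with $m\to\infty$.

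\begin{theorem}\label{thmC}
For all $n$ and $k$ we have $\vr\tC\asymp(n\log(m+1))^{-1/2}$. Moreover,
\[
\vr\tC\sim(n\log m)^{-1/2}.
\]
\end{theorem}

For sums of squares put $B_r=\binom{\nu+r}{r}$ and define $\Sigma>0$ by
\[
\Sigma^2=\frac{B_k^2}{B_{2k}\,d_k}\prod_{j=0}^{k-1}\left[\Big(\frac{4k+n}{4k+2n}\Big)^{j}B_j\right]^{p_j}.
\]
For a finite or infinite square matrix $S$ with nonnegative entries let
\[
\cN(S)=\inf_{z_i>0}\ \sup_i\Big(\frac1{z_i}+\sum_{i'}S(i,i')z_{i'}\Big).
\]
For $x\ge0$ let $S_x(i,i')=x^{i+i'}/(1+x)^{i+i'+1}$, where $i,i'\ge0$. Define
\[
\psi(\tau)=\inf\Big\{\cN\Big(\int_0^\infty\theta(t)S_{2\tau t}\,e^{-t}dt\Big):\ \theta>0,\ \int_0^\infty e^{-t}\log\theta(t)\,dt=0\Big\}.
\]
We will see that $1\le\psi(\tau)<2$ for $\tau>0$ and that $\psi(\tau)\to2$ as $\tau\to0$.

\begin{theorem}\label{thmS}
For all $n$ and $k$ we have $\vr\tS\asymp\Sigma$. Moreover,
\[
\vr\tS\sim\psi(k/n^2)\,\Sigma .
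\]
\end{theorem}

\begin{theorem}\label{thmL}
For all $n$ and $k$,
\[
\vr\tL\asymp\sqrt{n\log(m+1)}\,\binom{2k+\nu}{k}^{-1}\prod_{j=0}^{k-1}\binom{2k+\nu}{j}^{p_j}.
\]
The same holds with $\sim$ in place of $\asymp$.
\end{theorem}

In particular, the proportion of nonnegative forms that are sums of squares satisfies
\[
\big(\Vol\tS/\Vol\tC\big)^{1/D}\sim\psi(k/n^2)\,\Sigma\,\sqrt{n\log m}.
\]
The products simplify at the two ends of the range. If $k\to\infty$ and $k=o(\sqrt n)$, then
\[
\vr\tS\sim2\sqrt{(2k)!/k!}\;n^{-k/2},\qquad \vr\tL\sim2^kk!\sqrt{\log k}\;n^{-k+1/2}.
\]
If $k$ is large enough in terms of $n$, then $\vr\tS\asymp n^{1/4}(2e^{-\gamma_0}/n)^{n/4}$, where $\gamma_0$ is Euler's constant. We have no closed form for $\psi$. When $m$ stays bounded we obtain the orders of the radii, but not their limiting constants.

Section 3 contains preliminaries and Section 4 an outline. Theorem \ref{thmC} is proved in Section 5. Section 6 studies products of harmonics, and Sections 7 and 8 prove Theorems \ref{thmS} and \ref{thmL}.

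\section{Preliminaries}

\subsection{The Action of the Orthogonal Group}
We have $P_{n,a}=H_a\oplus H_{a-2}\oplus\cdots$, and the summands are inequivalent irreducible representations of $O(n)$. Let $\Pi_a$ be the orthogonal projection onto $H_a$. For $n\ge3$ its kernel is $Z_a(\langle x,y\rangle)$, where $Z_a=\frac{a+\nu}{\nu}C_a^\nu$ and $C_a^\nu$ is the Gegenbauer polynomial. The projection onto $P_{n,a}$ has kernel $C_a^{n/2}(\langle x,y\rangle)$. See \cite{aar} for these facts and the other classical formulas used below. We note that $d_{a-1}\le d_a\le(1+n/a)d_{a-1}$.

Let $J$ be a random variable with $\PP(J=j)=p_j$. Then
\begin{equation}\label{J}
p_j\le\frac{2n}k,\qquad \E J^2\lesssim\frac{k^2}{n^2},\qquad \E\sum_{r=k-J+1}^k\frac1r\le\frac2{n-1}.
\end{equation}
Indeed, the identity $N_{a-1}/N_a=a/(a+n-1)$ gives, respectively,
\[
\frac{d_{2k}}{N_{2k}}\le\frac nk,\qquad \PP(J\ge j)\le\Big(1+\frac{n-1}{2k}\Big)^{-2j},\qquad \PP(J>k-r)\le\frac{2r\,p_{k-r}}{n-1}.
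\]

\subsection{Volume Inequalities}
An $O(n)$-invariant convex body $K\subset M$ has its Santal\'o point at the origin. The Blaschke--Santal\'o inequality therefore gives
\begin{equation}\label{santalo}
\vr K\cdot\vr K^\circ\le1 .
\end{equation}
The letter $G$ denotes a standard Gaussian vector, and $\|\cdot\|_K$ the gauge of $K$. The next lemma is standard; part (a) is the argument of Rogers and Shephard \cite{rs}.

\begin{lemma}\label{basic}
Let $K\subset\R^D$ be a convex body.

(a) For $a,b>0$ we have $\vr(aK-bK)\le(\sqrt a+\sqrt b)^2\vr K$.

(b) If $\PP(G\in K)\ge e^{-\epsilon D}$, then $\vr K\ge\max(e^{-\epsilon-1/2},1-\sqrt\epsilon)\sqrt D$.
\end{lemma}

\begin{proof}
(a) Let $t=\sqrt{ab}$. If $x=au-bu'$ with $u,u'\in K$, then $(a+t)K\cap(x+(b+t)K)$ contains $au+tK$. Integrate the volume of this intersection over $x$.

(b) A centered ball maximizes Gaussian measure for given volume. For $r\le1$ Chernoff's bound gives $\PP(|G|\le r\sqrt D)\le(re^{(1-r^2)/2})^D$, and $\log r+(1-r^2)/2\le-(1-r)^2$.
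\end{proof}

\begin{lemma}\label{coupling}
Let $D\to\infty$ and let $K\subset\R^D$ be convex bodies with $0$ in the interior. Suppose that random vectors $Y$ satisfy
\[
\E\|Y\|_K\le1,\qquad \E\,YG^T=I,\qquad \E|Y-G|^2=o(D).
\]
Then $\vr K\ge(1-o(1))\sqrt D$.
\end{lemma}

\begin{proof}
Let $K_0=K-K$. Pisier's theorem on regular ellipsoids \cite[Ch.~7]{pisier} provides a centered ellipsoid $\cE$ such that, for all $t\ge1$, $e^{O(D/t)}$ translates of $t\cE$ cover $K_0$ and $e^{O(D/t)}$ translates of $tK_0$ cover $\cE$. We claim that its semiaxes $a_1\le\dots\le a_D$ satisfy
\begin{equation}\label{axes}
a_i\gtrsim(i/D)^7\sqrt D .
\end{equation}
Let $P$ project onto the span of the $i$ shortest axes. Cover $K_0$ by sets $y+t\cE$ as above, taking $y=0$ if one set suffices. Let $\Gamma$ be the maximum of $|\langle Py,G\rangle|/|Py|$ over the centers, with $0/0=0$. Then $\Gamma\le|G|$ and $\E\Gamma^2\lesssim D/t$. If $\|Y\|_K\le u$, then $PY$ is within $uta_i$ of some $uPy$, and so
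\[
\langle PY,G\rangle\le|Y|\Gamma+2uta_i|G|.
\]
The event $\|Y\|_K>u$ has probability at most $1/u$. By H\"older's inequality,
\[
i=\E\langle PY,G\rangle\lesssim D(t^{-1/2}+u^{-1/4})+uta_i\sqrt D.
\]
Taking $t$ and $u$ to be large multiples of $(D/i)^2$ and $(D/i)^4$ proves \eqref{axes}.

Fix a small $s>0$. By \eqref{axes}, the number $r$ of axes shorter than $2s\sqrt D$ is $O(s^{1/7}D)$. The volumetric covering bound in their span shows that $s\sqrt D\,\BB$ is covered by $\prod_{i\le r}(6s\sqrt D/a_i)\le(O(D/r))^{7r}$ translates of $\cE$. Also, $e^{O(sD)}$ translates of $sK_0$ cover $s^2\cE$. Thus $e^{\epsilon(s)D}$ translates of $sK_0$ cover $s^3\sqrt D\,\BB$, where $\epsilon(s)\to0$ as $s\to0$.

By Markov's inequality, $G$ lies in $(1+s)K+s^3\sqrt D\,\BB$ with probability at least $s/4$ for large $D$. Lemma \ref{basic}(b) gives
\[
(1-o(1))\sqrt D\le e^{\epsilon(s)}\vr\big((1+2s)K-sK\big).
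\]
Apply Lemma \ref{basic}(a) and let $s\to0$.
\end{proof}

\subsection{Gaussian Inequalities}
Royen's correlation inequality \cite{royen} states that the Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. The use of such inequalities for volume estimates goes back to Gluskin \cite{gluskin}.

For a centered Gaussian matrix $X$ let $v(X)^2$ be the maximum of $\E\langle X,Q\rangle^2$ over $\hs Q=1$. Suppose that $X$ is symmetric, $Z$ is positive definite, and $P$ is an orthogonal projection of rank at most $d$, where $d\ge2$. Then
\begin{equation}\label{free}
\E\|PXP\|\le\|Z^{-1}+\E XZX\|+O\big(v(X)^{1/2}\|\E X^2\|^{1/4}\log^{3/4}d\big).
\end{equation}
This is the inequality of Bandeira, Boedihardjo and van Handel \cite[Corollary 2.2]{bbvh}, combined with Lehner's formula for the norm of the free model of $X$ (\cite{lehner}, \cite[Lemma 2.4]{bbvh}). We have used that compression by $P$ does not increase that norm, $v(X)$ or $\|\E X^2\|$.

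The functional $\cN$ is the diagonal case of Lehner's formula. It is monotone, and it is subadditive, as one sees by taking $1/z=1/z'+1/z''$. Put $\row S=\sup_i\sum_{i'}|S(i,i')|$. Directly from the definition,
\begin{equation}\label{Nrow}
\row S^{1/2}\le\cN(S)\le2\row S^{1/2}.
\end{equation}
Row $i$ of $S_x$ has sum $(x/(1+x))^i$, and differentiation gives
\begin{equation}\label{Slip}
\row{S_x-S_y}\le2\Big|\log\frac{1+x}{1+y}\Big|.
\end{equation}
Jensen's inequality, \eqref{Nrow} and the bound $\cN(S)\ge2S(0,0)^{1/2}$ show that $\psi(\tau)\ge\max(1,2/\sqrt{1+2\tau})$. The choice $\theta=1$, $z=(1,1-\epsilon,1-\epsilon,\dots)$ with small $\epsilon$ shows that $\psi(\tau)<2$ for $\tau>0$.

\section{Outline of Proofs}

We estimate volumes in two ways. The first is to show that a body contains a suitable Gaussian form with probability $e^{-o(D)}$. For very large $k$ this probability may be small, so we prove a local estimate and use the correlation inequality. This bounds the volumes of $\tC$ and $\tS^\circ$ from below.

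The second is to construct a random point of the body which is almost a linear function of a Gaussian form. For $-\tC^\circ$ this point comes from the uniform measure on the set where the form is large. For $\tS$ it is a sum of squares whose Gram matrix is a polynomial in a Gaussian matrix. In both cases we must show that the terms of degree at least two are negligible. As in \cite{blek}, inequality \eqref{santalo} turns lower bounds into upper bounds for the polar bodies.

For sums of squares, the nonlinear terms are controlled by the moments of the operator $\E X\otimes X$, where $X$ is a compressed operator of multiplication by a Gaussian form. By H\"older's inequality it suffices to show that one high moment is small. We do this with the Casimir operator of $O(n)$. A long product of copies of $X$ splits into approximate eigenvectors whose eigenvalues lie outside the range occupied by $X$.

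\section{Nonnegative Polynomials}

Put $N=N_{2k}$ and $\rho=C^{n/2}_{2k}/N$. If $\widehat G$ is standard Gaussian in $P_{n,2k}$, the field $g=\widehat G/\sqrt N$ has covariance $\rho(\langle x,y\rangle)$. Let $G$ be the projection of $\widehat G$ onto $M$. We have
\begin{equation}\label{rho}
\rho(\cos\vartheta)={}_2F_1\Big(-k,k+\frac n2;\frac{n+1}2;\sin^2\vartheta\Big)=\prod_{i=1}^k\Big(1-\frac{\sin^2\vartheta}{x_i}\Big)
\end{equation}
with $0<x_1<\dots<x_k<1$. Since $N^{1/(n-1)}\asymp1+k/n$,
\begin{equation}\label{kappa}
\kappa:=\sum_i\frac1{x_i}=\frac{k(2k+n)}{n+1}\asymp mN^{2/(n-1)} .
\end{equation}

\subsection{Proof of the Lower Bound}
By \eqref{kappa}, the sphere is covered by at most $N(c_0m)^{n/2}$ caps of radius $\kappa^{-1/2}$, for an absolute constant $c_0\ge1$. The field $G/\sqrt N$ has variance at most $1$, and its derivative along a great circle has variance $2\kappa$. By Sudakov--Fernique comparison with a linear field, its expected maximum modulus on one cap is $O(\sqrt n)$.

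Let $u^2=n\log(c_0m)+2\log(2m)$. By Gaussian concentration, the maximum on a cap exceeds a level $u'=u+O(\sqrt n)$ with probability at most $(c_0m)^{-n/2}/(2m)$. The correlation inequality gives
\[
\PP\big(\|G\|_\infty\le u'\sqrt N\big)\ge e^{-N/m}\ge e^{-2D/m}.
\]
On this event $G\in u'\sqrt N\,\tC$. Lemma \ref{basic}(b) now gives both lower bounds of Theorem \ref{thmC}.

\subsection{Proof of the Upper Bound}
Let $q_x\in M$ represent evaluation at $x\in S^{n-1}$, and let $Q=-\tC^\circ$ be the convex hull of the $q_x$. By \eqref{santalo} it suffices to bound $\vr Q$ from below.

For $f\in M$ the spherical gradient satisfies $\sqrt{2n}\,|f|\le\|\nabla f\|_{L^2}\le2k\|f\|_\infty$, by the spectral gap and Bernstein's inequality. Hence $\|f\|_\infty\gtrsim\sqrt n\,|f|/m$. The support function of $Q-Q$ is at least $\|f\|_\infty$, so $\vr Q\gtrsim\sqrt n/m$ by Lemma \ref{basic}(a). This argument, which is essentially that of \cite{blek}, settles bounded $m$. From now on $m\to\infty$.

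\begin{lemma}\label{decay}
We have $|\rho(t)|\le(t^2+2k/n)^k$ on $[-1,1]$. If $m$ is large and $\kappa(1-t^2)\ge\log^2m$, then $|\rho(t)|\le e^{-\log^2m}$.
\end{lemma}

\begin{proof}
Laplace's formula reads $\rho(t)=\E(t+\mathrm{i}U\sqrt{1-t^2})^{2k}$, where $U$ is a coordinate of a uniform point of $S^n$. Since $\E U^{2k}\le(2k/n)^k$, Minkowski's inequality gives the first bound.

The first two coefficients of \eqref{rho} give $\sum x_i^{-2}\le3\kappa^2/m$, so $\kappa x_1\ge\sqrt{m/3}$. Let $y(\vartheta)=\rho(\cos\vartheta)$. Up to the first zero, $0\le y\le e^{-\kappa\sin^2\vartheta}$. At that zero, $|y'|\le2x_1^{-1/2}e^{1-\kappa x_1}$. We now use Sonine's argument. The equation $y''+n\cot\vartheta\,y'+2(n+1)\kappa y=0$ shows that $y^2+y'^2/(2(n+1)\kappa)$ decreases on $(0,\pi/2]$. Thus $|y|\le e^{-\kappa x_1}$ between the first zero and $\pi/2$, when $m$ is large.
\end{proof}

Fix $\epsilon\in(0,1)$ and let $\beta=\sqrt{(1-\epsilon)n\log m}$. Let $\phi$ be the multiple of $1_{[\beta,\infty)}$ with $\E\phi(g(x))=1$, and put $b=\E\,g(x)\phi(g(x))\ge\beta$. Define
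\[
Y=\frac{\sqrt N}{b}\int\phi(g(x))\,q_x\,d\sigma(x),\qquad K=\frac{\sqrt N}b\,Q .
\]
Then $\E\|Y\|_K\le1$ and $\E\,YG^T=\int q_xq_x^T\,d\sigma=I$.

Let $F(r)=\E\phi(g_1)\phi(g_2)$ for standard normal variables with correlation $r$. This power series has nonnegative coefficients and begins with $1+b^2r$. Differentiation of the bivariate normal distribution function gives $F'(r)=b^2(1-r^2)^{-1/2}e^{\beta^2r/(1+r)}$. Since $\arcsin r\le r(1+r)$ on $[0,1]$,
\[
|F(r)-1-b^2r|\le b^2|r|\,h(|r|),\qquad h(r):=(1+r)e^{\beta^2r/(1+r)}-1 .
\]
The vector $Y-G$ is the projection onto $M$ of $\sqrt N(\phi(g)-1-bg)/b$. Its norm is at most that of the projection onto $P_{n,2k}$. Therefore
\begin{equation}\label{second}
\E|Y-G|^2\le N\int h(|\rho(t)|)\,N\rho(t)^2\,d\sigma,
\end{equation}
where $t$ is a coordinate on the sphere.

We show that the integral tends to $0$. Since $N\rho^2d\sigma$ is a probability measure, we may ignore any region where $\beta^2|\rho|\to0$ uniformly. We have $\sigma(1-t^2\le s)\le s^{(n-1)/2}$. By \eqref{kappa}, the region $\kappa(1-t^2)\le\log^2m$ contributes at most
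\[
2e^{\beta^2/2}\big(O(\log^2m/m)\big)^{(n-1)/2}=o(1).
\]
Elsewhere $|\rho|\le e^{-\log^2m}$, which suffices if $k\ge n^{1/4}$.

Suppose that $k<n^{1/4}$. Where $t^2\le n^{-1/2}$ we have $\beta^2|\rho|\le\beta^2(2n^{-1/2})^k\to0$. In the remaining region $\beta^2|\rho|\le nt^2/8$: use $|\rho|\le(2t^2)^k$ if $t^2\le1/4$, and $|\rho|\le e^{-\log^2m}$ otherwise. This region contributes at most
\[
2Ne^{-\sqrt n/8}\int e^{nt^2/4}d\sigma\lesssim n^{2k}e^{-\sqrt n/8}=o(1).
\]

Thus \eqref{second} is $o(D)$, and Lemma \ref{coupling} gives $\vr Q\ge(1-o(1))\beta$. As $\epsilon$ is arbitrary, Theorem \ref{thmC} follows. Using \eqref{santalo} once more, we also get
\begin{equation}\label{Q}
\vr Q\asymp\sqrt{n\log(m+1)},\qquad\vr Q\sim\sqrt{n\log m}.
\end{equation}

\section{Products of Harmonics}

In this section $n\ge3$. We identify a function with the operator of multiplication by it. For an operator $Q$ on $P_{n,k}$ let $\mu(Q)\in P_{n,2k}$ be the restriction of its kernel to the diagonal. Thus $\langle\mu(Q),f\rangle=\tr(QT_f)$, where $T_f$ is the compression of $f$ to $P_{n,k}$. The body $\tS$ consists of the forms $\mu(Q)-1$ with $Q\succeq0$ and $\tr Q=1$. Its support function at $f\in M$ is the largest eigenvalue of $T_f$.

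Write $Z_aZ_b=\sum_c\lambda(a,b,c)Z_c$. If $f$ has harmonic components $f_c$, then
\begin{equation}\label{HS}
\begin{aligned}
\mu(\Pi_af\Pi_b)&=\sum_c\lambda(a,b,c)f_c,\\
\hs{\Pi_af\Pi_b}^2&=\sum_c\lambda(a,b,c)|f_c|^2 .
\end{aligned}
\end{equation}
Let $(x)_r$ be the rising factorial, and let $A_r=(\nu)_r/r!$, with $A_r=0$ for $r<0$. For $a+b+c=2s$, Dougall's formula \cite[Theorem 6.8.2]{aar} gives
\begin{equation}\label{dougall}
\lambda(a,b,c)=\frac{(a+\nu)(b+\nu)}{\nu^2}\,\frac{c!}{(2\nu)_c}\,\frac{(2\nu)_s}{(\nu+1)_s}\,A_{s-a}A_{s-b}A_{s-c}.
\end{equation}
We always take $(a,b,c)=(k-2i,k-2i',2k-2j)$ and write $\lambda_j(i,i')$ for this number. Then $s=2k-j-i-i'$, and the last three indices are $k-j\pm(i-i')$ and $j-i-i'$. Put
\[
s_j=\frac{\lambda_j(0,0)}{d_k}\Big(1+\frac j\nu\Big),\qquad R_j(i,i')=\frac{\lambda_j(i,i')}{d_{k-2i}},
\]
with $R_j(i,i')=0$ if $\max(i,i')>k/2$.

\begin{lemma}\label{mean}
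$\E\log s_J=\log\Sigma^2+O(1/n)$.
\end{lemma}

\begin{proof}
We have $\lambda_0(0,0)=B_k^2/B_{2k}$ and $B_j=A_j(1+j/\nu)$. Ratios of consecutive terms in \eqref{dougall} give
\begin{equation}\label{sj}
s_j=\frac{B_k^2B_j}{B_{2k}d_k}\prod_{r=k-j+1}^k\frac{r(r+\nu-\frac12)}{(r-\frac12)(r+\nu-1)}\cdot\frac{k+r+\nu}{k+r+2\nu-1}.
\end{equation}
The logarithm of the $r$-th factor is $\log\frac{4k+n}{4k+2n}+O(1/r+(k-r)n/k^2)$. Now use \eqref{J}.
\end{proof}

\begin{lemma}\label{ellipsoid}
The body $\tS-\tS$ contains an invariant ellipsoid $\cE$ whose radius $e_j$ in $H_{2k-2j}$ satisfies
\[
\frac{e_j^2}{s_j}\gtrsim\frac{(1+r_j)^2}{(1+\tau)(1+j/n)},\qquad r_j:=\min\Big(\frac{j}{2n},\frac{k-j}{2n},\tau\Big).
\]
Moreover $\E\log_+^2(s_J/e_J^2)\lesssim1$, and $\vr\tS\gtrsim\Sigma$.
\end{lemma}

\begin{proof}
For $f\in M$ we have $\tr T_f=0$, so the support function of $\tS-\tS$ is at least $\|T_f\|$. Compress $T_f$ to $\bigoplus_{i\le\tau}H_{k-2i}$ and compare the operator norm with the Hilbert--Schmidt norm. By \eqref{HS} we may take
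\[
e_j^2=\frac1{(1+\tau)d_k}\sum_{i,i'\le\tau}\lambda_j(i,i').
\]
The logarithms of $A_r$ and $(2\nu)_r/(\nu+1)_r$ change by at most $n/r$ between $r-1$ and $r$. Hence $\lambda_j(i,i')\asymp\lambda_j(0,0)$ for $i,i'\le r_j$, which proves the first claim.

By \eqref{J}, each of $(1+\tau)/(1+r_J)$ and $(1+J/n)/(1+\tau)$ exceeds $u$ with probability $O(1/u)$. This gives the second claim. The third follows from Lemmas \ref{mean} and \ref{basic}(a).
\end{proof}

\begin{lemma}\label{rows}
There is an absolute constant $c_1$ such that $\row{R_j}\le2s_je^{c_1jn/k}$ for $n\ge6$ and $0\le j<k$.
\end{lemma}

\begin{proof}
The sequence $A_r$ is log-concave and $(2\nu)_r/(\nu+1)_r$ is increasing. So $\lambda_j(i,i')\le\lambda_j(0,0)q_j^{i+i'}$, where $q_j=j/(j+\nu-1)$. Also $\lambda_j(i,i')=0$ unless $i+i'\le j$. For $j\le k/4$ we obtain
\begin{equation}\label{geom}
\frac{R_j(i,i')}{s_j}\le\frac{q_j^{i+i'}(1+2n/k)^{2i}}{1+j/\nu}\,1_{\{i+i'\le j\}},
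\end{equation}
which implies the claim.

For $j>k/4$ we use $\row{R_j}\le1$, which follows from $\hs{\Pi_af}^2=d_a|f|^2$. By Stirling's formula, $B_r=e^{O(n)}(1+r/n)^\nu$ and $d_k=e^{O(n)}(1+k/n)^{2\nu}$. Each factor of the product in \eqref{sj} is at least $e^{-n/k}$. Hence $s_j\ge e^{-O(n)}$.
\end{proof}

Now let $m\to\infty$. By passing to subsequences we may assume that
\[
\text{either (I) }\tau\to0,\qquad\text{or (II) }\inf\tau>0 .
\]
Fix a large integer $\omega$. Let $\cJ$ be the set of $j$ with $nj/k\le\omega$ in case (I), and with $1/\omega\le nj/k\le\omega$ in case (II).

Realize $J$ as a nondecreasing function of a standard exponential variable $\xi$. In case (II) we have $\PP(J\ge j)=(N_{2k-2j}-1)/D=e^{-nj/k}+o(1)$, so $nJ/k\to\xi$ in probability. In case (I) both $J/\nu$ and $2\tau\xi$ tend to $0$ in probability. In either case $\PP(J\notin\cJ)=O(1/\omega)$ for large $m$, and by \eqref{Slip}
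\begin{equation}\label{limit}
\row{S_{J/\nu}-S_{2\tau\xi}}\to0\quad\text{in probability}.
\end{equation}
In the next lemma constants may depend on $\omega$ and on the sequence.

\begin{lemma}\label{profile}
Uniformly in $j\in\cJ$ we have $\row{R_j/s_j-S_{j/\nu}}\to0$. In case (II), uniformly in $j\in\cJ$ and $i,i'=O(\tau)$, we also have $d_{k-2i}/d_k\to1$ and $R_j(i,i')=(1+o(1))s_jS_{j/\nu}(i,i')$.
\end{lemma}

\begin{proof}
The two matrices have the same $(0,0)$ entry, and they coincide if $j=0$. In case (I), $j\ge1$ forces $n/k\le\omega$, while $q_j\to0$. By \eqref{geom} both matrices tend to $S_0$.

In case (II) we have $j\asymp n\tau$. For $r=i+i'=O(\tau)$,
\[
\log\frac{A_{j-r}}{A_j}=r\log\frac j{j+\nu}+O\Big(\frac rj+\frac{nr^2}{j^2}\Big),
\]
and the error is $O(1/n)$. The logarithms of $d_{k-2i}$ and of the other factors in \eqref{dougall} differ from their values at $i=i'=0$ by $O(rn/k)=O(1/n)$. This proves the second claim. By \eqref{geom}, the entries of both matrices are $O(\tau^{-1}e^{-c(i+i')/\tau})$ for some $c>0$. The first claim follows.
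\end{proof}

\section{Sums of Squares}

It suffices to prove the asymptotic formula of Theorem \ref{thmS}. Indeed, for $n=2$ we have $\tS=\tC$ and $\Sigma\asymp1$. For $n\ge3$, Lemma \ref{ellipsoid} gives $\vr\tS\gtrsim\Sigma$. For bounded $k$ we have $\Sigma\asymp n^{-k/2}$, and the matching upper bound is proved in \cite{blek}. For bounded $n$ we have $\vr\tS\le\vr\tC\lesssim1$, while \eqref{J} gives $\Sigma^2\asymp\exp(\nu\,\E\log\frac{1+J}k)\asymp1$.

So let $m\to\infty$, in case (I) or (II). Write $G=\sum G_j$ with $G_j\in H_{2k-2j}$.

\subsection{Proof of the Upper Bound}
Put $L=\max(1,\lfloor k/n^5\rfloor)$, $\ell=n(L-1)$ and $k'=k+\ell$. Let $R'_j$ and $s'_j$ denote $R_{j+\ell}$ and $s_{j+\ell}$ computed for the pair $(n,k')$. They correspond to the same degree $c=2k-2j$. By \eqref{dougall},
\[
\log\frac{s_j'}{s_j}\le O\Big(\frac{\ell n}k\Big)+n\sum_{r=j+1}^{j+\ell}\frac1r .
\]
At $j=J$ the sum has expectation $\sum_rr^{-1}\PP(r-\ell\le J<r)\le2un/k+\ell/u$ for every $u>0$. Taking $u=kn^{-5/2}$, we get $\E\log s_J'\le\log\Sigma^2+o(1)$.

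\emph{Choice of the Gaussian form.}
Choose $\theta=\theta(\xi)$ with $\E\log\theta=0$ and $\cN(\E\,\theta S_{2\tau\xi})\le\psi(\tau)+o(1)$. By \eqref{Nrow}, $\E\theta\le5$. Since $n\ell/k\to0$, Lemma \ref{profile} and \eqref{limit} give an event $\mathcal A$ of probability $1-o(1)$ on which
\[
\theta\le\log n,\qquad\row{R_J'/s_J'-S_{2\tau\xi}}=o(1)\text{ uniformly}.
\]
Let $\tilde\theta=\theta$ on $\mathcal A$ and $\tilde\theta=e^{-c_1(J+\ell)n/k}$ elsewhere. Put $\theta_j=\E(\tilde\theta\mid J=j)/s_j'$ and $\mathbf R=\E\,\theta_JR_J'$.

By Lemma \ref{rows}, $\mathbf R$ is at most $\E\,\theta S_{2\tau\xi}$ plus a matrix of row norm $o(1)$. The variables $\log_+\theta$ and $(J+\ell)n/k$ are bounded in $L^2$, so the Cauchy--Schwarz inequality gives $\E\log\tilde\theta\ge-o(1)$. Using Jensen's inequality we conclude that
\begin{equation}\label{weights}
\cN(\mathbf R)\le\psi(\tau)+o(1),\qquad\E\log\theta_J\ge-\log\Sigma^2-o(1).
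\end{equation}
Also $\theta_j\row{R_j'}\lesssim\log n$ for all $j$.

Let $f=\sum_j(\theta_j/D)^{1/2}G_j$, and let $X$ be the compression of $f$ to $P_{n,k'}$. If $Z=\sum z_i\Pi_{k'-2i}$, then Schur's lemma and \eqref{HS} give
\[
\E XZX=\sum_i(\mathbf Rz)_i\,\Pi_{k'-2i},\qquad v^2:=v(X)^2\lesssim\frac{N_{k'}\log n}{N_{2k}}.
\]
By \eqref{free}, for every projection $P$ of rank at most $d$,
\begin{equation}\label{local}
\E\|PXP\|\le\psi(\tau)+o(1)+O(v^{1/2}\log^{3/4}d).
\end{equation}
We claim that, on the space $P_{n,k}$,
\begin{equation}\label{smallball}
\PP\big(\|T_f\|\le\psi(\tau)+o(1)\big)\ge e^{-o(D)}.
\end{equation}
Given this, Lemma \ref{basic}(b) and \eqref{weights} yield $\vr\tS^\circ\ge(1-o(1))/(\psi(\tau)\Sigma)$. The upper bound then follows from \eqref{santalo}.

If $k<n^5$, then $k'=k$ and $\log N_k\lesssim m\log n$. Also
\[
\frac{N_{2k}}{N_k}=\prod_{i=1}^{n-1}\frac{2k+i}{k+i}\ge\max\Big(\frac{n+1}2,\Big(\frac32\Big)^{m-1}\Big).
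\]
Thus $v^2\log^3N_k\to0$, and \eqref{smallball} follows from \eqref{local} and Gaussian concentration.

\emph{Localization for $k\ge n^5$.}
Here $v^2\lesssim(3/4)^n\log n$. Let $\dist(x,y)=\arccos|\langle x,y\rangle|$. With $\cos\vartheta=\langle x,y\rangle$ define
\[
\chi_y(x)=\Big(\frac{\sin L\vartheta}{L\sin\vartheta}\Big)^n,\qquad h_y(x)=(1+L\dist(x,y))^{-n}.
\]
Then $\chi_y\in P_{n,\ell}$, $\chi_y(y)=1$ and $|\chi_y(x)|\le3^nh_y(x)$. Also $|\chi_y(x)|\ge2^{-n}$ if $\dist(x,y)\le1/L$. It follows that $I_0=\int\chi_y^2\,d\sigma$ and $\int h_y\,d\sigma$ are both $e^{O(n)}L^{1-n}$. We can therefore choose $\epsilon=e^{-O(n)}$ so that $W_y=\chi_y^2+\epsilon h_y$ has integral at most $(1+1/n)I_0$.

The map $U_y:u\mapsto\chi_yu$ is a contraction from $P_{n,k}$, with the norm of $L^2(W_y\sigma)$, to $P_{n,k'}$. The triangle inequality gives $h_y(x)h_x\le h_y$. Hence
\[
u(x)^2\le N_{k'}\int\chi_x^2u^2\,d\sigma\le\frac{9^nN_{k'}}{\epsilon\,h_y(x)}\int W_yu^2\,d\sigma .
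\]
This bounds the sum of the squares of an orthonormal basis of the weighted space at $x$. Multiplying by $\chi_y(x)^2$ and integrating, we get
\[
\hs{U_y}^2\le e^{O(n)}N_{k'}L^{1-n}\le n^{O(n)}.
\]
Let $P_s$ project onto the left singular vectors of $U_y$ with singular value above $s$. Its rank is at most $n^{O(n)}s^{-2}$, and $(U_yU_y^*)^{1/2}=\int_0^1P_s\,ds$. Since the $P_s$ are nested,
\[
\|U_y^*XU_y\|\le\int_0^12(1-s)\|P_sXP_s\|\,ds .
\]
The left side is a $v$-Lipschitz function of $G$. By \eqref{local} and concentration there is $\psi'=\psi(\tau)+o(1)$ such that, for each $y$, the symmetric convex event
\begin{equation}\label{event}
\Big|\int f\chi_y^2u^2\,d\sigma\Big|\le\psi'\int W_yu^2\,d\sigma\quad\text{for all }u\in P_{n,k}
\end{equation}
has probability $1-o(1)$. This probability does not depend on $y$.

By Carath\'eodory's theorem there is a cubature rule with positive weights and at most $D+1$ nodes that is exact on $P_{n,2k}$. By the correlation inequality, \eqref{event} holds at all nodes with probability $e^{-o(D)}$. As functions of $y$, both integrals in \eqref{event} belong to $P_{n,2k}$: the first because $\ell\le k$, and the second by the Funk--Hecke formula. Summing over the nodes gives $|\langle f,u^2\rangle|\le(1+1/n)\psi'|u|^2$. This proves \eqref{smallball}.

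\subsection{Proof of the Lower Bound}
In this subsection constants may depend on $\omega$ and on the sequence. Those in $O(\omega^{-1})$ and $O(\omega^{-1/2})$ are absolute. Let $\E'$ denote expectation conditional on $J\in\cJ$. Put $M'=\bigoplus_{j\in\cJ}H_{2k-2j}$, $D'=\dim M'$ and $G'=\sum_{j\in\cJ}G_j$.

\emph{A finite variational problem.}
We group the indices $i$ into $h$ blocks of length $w$, and write $[i]=\lfloor i/w\rfloor$. In case (I) take $h=w=1$ and $\bar S_j=(1)$. In case (II) take $w=\lceil\epsilon\tau\rceil$ with a small constant $\epsilon$, then a large constant $h$, and put
\[
\bar S_j(\alpha,\beta)=wS_{j/\nu}(\alpha w,\beta w),\qquad0\le\alpha,\beta<h.
\]
These symmetric matrices have entries of order $1$. Let $\tilde S_j(i,i')=\bar S_j([i],[i'])/w$ for $i,i'<hw$, and let its other entries vanish. By Lemma \ref{profile}, $\epsilon$ and $h$ can be chosen so that for large $m$, all $j\in\cJ$ and all $i,i'<hw$,
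\begin{equation}\label{blocks}
\row{R_j/s_j-\tilde S_j}\le\frac1\omega,\qquad\Big|\frac{R_j(i,i')}{s_j\tilde S_j(i,i')}-1\Big|\le\frac1\omega .
\end{equation}

Let $\Lambda$ be the minimum of $\cN(\mathbf S)$, where $\mathbf S=\E'\theta_J\bar S_J$, over positive $(\theta_j)_{j\in\cJ}$ with $\E'\log\theta_J=0$. The entries are positive, so the minimum is attained at some $\theta$ and $z$. The problem is convex in $\log\theta$ and $\log z$. Its Lagrange multipliers form a probability vector $u$ with
\begin{equation}\label{kkt}
u_\alpha=z_\alpha^2(\mathbf Su)_\alpha,\qquad\theta_j\langle u,\bar S_jz\rangle=\Lambda/2 .
\end{equation}
Here stationarity in $\theta_j$ makes the second expression independent of $j$. Its value follows from $\Lambda=\sum u_\alpha/z_\alpha+\langle u,\mathbf Sz\rangle$, whose two terms are equal by the first equation. From \eqref{kkt} we get $\theta_j\asymp1$ and $z_\alpha^2/u_\alpha\asymp1$.

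By \eqref{Nrow}, $1/2\le\Lambda\le3$ and $\E'\theta_J\le18$. In the definition of $\psi$ use the weight equal to $\theta_J$ if $J\in\cJ$ and to $1$ otherwise. Then \eqref{limit}, Lemma \ref{profile}, \eqref{blocks} and the subadditivity of $\cN$ give
\begin{equation}\label{Lambda}
\psi(\tau)\le\Lambda+O(\omega^{-1/2})+o(1).
\end{equation}

\emph{Two lemmas on Gaussian matrices.}
Let $V=\bigoplus_{i<hw}H_{k-2i}$ and $\delta=\dim V$. Then $\delta\asymp wd_k$ and $\delta/D\le N_k/D\to0$. Call a random operator on $V$ \emph{admissible} if it has the form
\begin{equation}\label{adm}
Z=\sum_{j\in\cJ}\ \sum_{i,i'<hw}\frac{\zeta_j(i,i')}{\sqrt{wD'R_j(i,i')}}\;\Pi_{k-2i}G_j\Pi_{k-2i'}
\end{equation}
with deterministic coefficients $|\zeta_j(i,i')|\lesssim1$. By Schur's lemma and \eqref{HS}, $\E ZZ^T$ acts on $H_{k-2i}$ as the scalar $w^{-1}\E'\sum_{i'}\zeta_J(i,i')^2$. In the same way $\|\E Z^TZ\|\lesssim1$ and $v(Z)^2\lesssim\delta/D$.

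Let $\Phi_Z=\E Z\otimes Z$, which we also view as the map $Q\mapsto\E ZQZ^T$. By the Cauchy--Schwarz inequality $\|\Phi_Z\|\lesssim1$, and
\begin{equation}\label{Phi}
\hs{\Phi_Z}^2\le v(Z)^2\,\E\hs Z^2\lesssim\delta^2/D .
\end{equation}
For a random operator write $\|Q\|_p=(\delta^{-1}\E\tr|Q|^p)^{1/p}$.

\begin{lemma}\label{flat}
If $X$ is admissible and symmetric, then $\tr|\Phi_X|^3=o(\delta^2/D)$.
\end{lemma}

\begin{proof}
For independent copies $X_0,\dots,X_r$ of $X$,
\begin{equation}\label{moment}
\tr\Phi_X^{r+1}=\E(\tr X_0X_1\cdots X_r)^2 .
\end{equation}
By \eqref{Phi} and H\"older's inequality, it suffices to show that this is $o(\delta^2/D)$ for one fixed odd $r\ge3$. We may assume that either $k=o(n)$ or $k\gtrsim n$.

\emph{Suppose that $k=o(n)$.} Then $\cJ=\{0\}$, $V=H_k$ and $\delta\sim N_k$. Identify $H_k$ with the traceless symmetric tensors of order $k$. The unique copy of $H_{2k}$ in $H_k\otimes H_k$ consists of the traceless symmetric tensors of order $2k$, and $X$ takes values in it. Let $\widehat X$ be a standard Gaussian symmetric tensor of order $2k$, multiplied by $(N_k/N_{2k})^{1/2}$ and viewed as an operator on $\mathrm{Sym}^k\R^n$. The covariance of $X$ is at most a constant times that of the compression of $\widehat X$ to $H_k$. The right side of \eqref{moment} is monotone in each covariance, and compression decreases Schatten norms. Thus $\tr\Phi_X^4\lesssim\tr\Phi_{\widehat X}^4$.

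With $z$ uniform on the unit sphere of $\mathbb C^n$, we have
\[
\Phi_{\widehat X}=N_k\,\E\,(z^{\otimes k}\otimes\bar z^{\otimes k})(z^{\otimes k}\otimes\bar z^{\otimes k})^T .
\]
Its nonzero singular values are therefore the eigenvalues of the Berezin kernel $N_k|\langle z,z'\rangle|^{2k}$ on $\mathbb{CP}^{n-1}$. These are $\prod_{i=0}^{l-1}\frac{k-i}{k+n+i}$ for $0\le l\le k$, and the eigenvalue $1$ is simple \cite{zhang}. Also
\[
\tr\Phi_{\widehat X}^2=\frac{N_k^2}{N_{2k}}\ge\binom{2k}k\Big(1+\frac kn\Big)^{-k}\to\infty .
\]
Hence $\tr\Phi_{\widehat X}^4\le1+(k/n)^2N_k^2/N_{2k}=o(\delta^2/D)$.

\emph{Suppose that $k\gtrsim n$.} Let $\kappa_a=a(a+n-2)$. Let $L_\alpha$ run over the operators $x_s\partial_t-x_t\partial_s$, $s<t$, divided by $\sqrt{\kappa_a}$ on $H_a\subset V$. They are antisymmetric, and $\sum L_\alpha^2=-I$. The map
\[
\Omega Q=\sum_\alpha L_\alpha QL_\alpha
\]
is self-adjoint. Apply the Casimir operator to $\Pi_af\Pi_b$, where $f\in H_c$. This shows that $\Pi_af\Pi_b$ is an eigenvector of $\Omega$ with eigenvalue $(\kappa_c-\kappa_a-\kappa_b)/(2\sqrt{\kappa_a\kappa_b})$. For $a=b=k$ and $c=2k-2j$ the eigenvalue is
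\[
\gamma_j=1-\frac{k(n-2)+j(4k+n-2-2j)}{k(k+n-2)} .
\]
Put $\eta=n/(n+k)+1/n$. For $j\in\cJ$ we have $1-\gamma_j\asymp\eta$ and $\gamma_j\gtrsim1$. For the other $a,b$ occurring in $V$, the eigenvalue is $\gamma_j+O(n^{-2})=\gamma_j+o(\eta)$. So all these eigenvalues lie in $[e^{-c_3\eta},e^{-c_2\eta}]$ for some constants $c_3>c_2>0$.

Write $X=\sum_j\PP(J=j\mid J\in\cJ)^{1/2}X^{(j)}$, where $X^{(j)}$ is linear in $G_j$. Then $\|\E(X^{(j)})^2\|\lesssim1$. We claim that for fixed $r$, uniformly in $j_1,\dots,j_r\in\cJ$, the product $Y=X_1^{(j_1)}\cdots X_r^{(j_r)}$ satisfies
\begin{equation}\label{eigen}
\|\Omega Y-(-1)^{r-1}\gamma_{j_1}\cdots\gamma_{j_r}Y\|_2=o(\eta).
\end{equation}
This is clear for $r=1$. For the induction step write $Y=AY'$ with $A=X_1^{(j_1)}$, and put
\[
E_\alpha=L_\alpha A+(\Omega A)L_\alpha,\qquad F_\alpha=Y'L_\alpha+L_\alpha(\Omega Y').
\]
Then $\sum E_\alpha L_\alpha=0$, and consequently
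\begin{equation}\label{leibniz}
\Omega(AY')=-(\Omega A)(\Omega Y')+\sum_\alpha E_\alpha F_\alpha .
\end{equation}
Schur's lemma gives $\|\E(\Omega A-\gamma_{j_1}A)^2\|=o(\eta^2)$. By independence and induction, the first term on the right of \eqref{leibniz} is the required multiple of $Y$, up to $o(\eta)$. Induction also gives
\[
\sum_\alpha\|F_\alpha\|_2^2=\|Y'\|_2^2-\|\Omega Y'\|_2^2\lesssim\eta .
\]

Consider the positive semidefinite operator $\mathcal C=(\E E_\alpha^TE_\beta)_{\alpha,\beta}$ on $\bigwedge^2\R^n\otimes V$. It commutes with $O(n)$. Label representations by Young diagrams, so that $H_a=[a]$. The tensor product rule \cite{koike} gives
\begin{align*}
\textstyle\bigwedge^2\R^n\otimes[a]&=[a]\oplus[a+1,1]\oplus[a-1,1]\oplus[a,1,1],\\
\R^n\otimes[a]&=[a+1]\oplus[a-1]\oplus[a,1].
\end{align*}
Since $a\gtrsim n$, we have $d_{a\pm2}\asymp d_a$. So $\dim[a\pm1,1]\asymp nd_a$ and $\dim[a,1,1]\asymp n^2d_a$. The diagonal block of $\mathcal C$ for $H_a$ has trace
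\[
\E\hs{A\Pi_a}^2-\E\hs{(\Omega A)\Pi_a}^2\lesssim\eta\,d_a .
\]
It vanishes on the copy $\{(L_\alpha y)_\alpha:y\in H_a\}$ of $[a]$, because $\sum E_\alpha L_\alpha=0$. Its norm is therefore $O(\eta/n)$. By Schur's lemma, the block for $H_a$ and $H_b$ vanishes if $|a-b|>2$. Hence $\|\mathcal C\|\lesssim\eta/n$. By independence, $\|\sum E_\alpha F_\alpha\|_2^2\lesssim\eta^2/n$. This proves \eqref{eigen}.

Take an odd $r\ge3c_3/c_2$. Let $\mathcal P$ be the spectral projection of $\Omega$ for $[e^{-c_3\eta},\infty)$. The approximate eigenvalue in \eqref{eigen} is at distance $\gtrsim\eta$ from this interval, so $\|\mathcal PY\|_2=o(1)$. Products with different $(j_1,\dots,j_r)$ are uncorrelated, so $\|\mathcal P(X_1\cdots X_r)\|_2=o(1)$. Since $\mathcal PX_0=X_0$, the quantity \eqref{moment} is at most $v(X)^2\,o(\delta)=o(\delta^2/D)$.
\end{proof}

We write $\wick{\ \cdot\ }$ for the Wick product \cite{janson}, applied to matrix entries. A Wick-ordered word of length $r$ in $Z$ and $Z^T$, or any linear image of it, has $L^2$ norm at most $\sqrt{r!}$ times that of the \emph{decoupled} expression, in which the letters are independent copies. This is because symmetrizing a coefficient tensor does not increase its norm.

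\begin{lemma}\label{wick}
If $Z$ is admissible and $\E ZZ^T=I$, then for fixed $r,s$,
\[
\Big\|\wick{Z^r}\;\wick{(Z^T)^s}-\sum_{t=0}^{\min(r,s)}\wick{Z^{r-t}(Z^T)^{s-t}}\Big\|_2\to0 .
\]
\end{lemma}

\begin{proof}
By Wick's formula, the product is a sum over partial matchings of the letters $Z$ with the letters $Z^T$. Repeatedly remove adjacent matched pairs, each of which contributes $\E ZZ^T=I$. The matchings exhausted in this way give the displayed sum.

For any other matching, decouple, using one independent copy for each pair and for each unmatched letter. Average over the copy belonging to a shortest remaining pair. By Jensen's inequality we may omit the other averages. The result has the form $Q'\Phi_Z(Q)Q''$, where $Q',Q''$ are words and $Q$ is a nonempty word in distinct independent copies.

Conditioning on all letters of $Q$ but the first shows that its covariance has norm $O(v(Z)^2)$. By \eqref{Phi}, $\|\Phi_Z(Q)\|_2^2\lesssim\delta^2/D^2\to0$. By the noncommutative Khintchine inequality and H\"older's inequality, all words are bounded in each norm $\|\cdot\|_p$ with $p<\infty$, and so is $\Phi_Z(Q)$. Interpolation gives $\|\Phi_Z(Q)\|_3\to0$. Hence
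\[
\|Q'\Phi_Z(Q)Q''\|_2\le\|Q'\|_{12}\|\Phi_Z(Q)\|_3\|Q''\|_{12}\to0 .\qedhere
\]
\end{proof}

\emph{A random sum of squares.}
The following construction imitates an approximate top eigenvector of a semicircular operator on Fock space. Define $Z$ by \eqref{adm} with
\[
\zeta_j(i,i')=z_\alpha\sqrt{\theta_j\bar S_j(\alpha,\beta)\,u_\beta/u_\alpha},\qquad\alpha=[i],\ \beta=[i'].
\]
By \eqref{kkt}, $Z$ is admissible and $\E ZZ^T=I$. Put
\[
\Delta=\sum_{i<hw}\Big(\frac{u_{[i]}}{wd_{k-2i}}\Big)^{1/2}\Pi_{k-2i},\qquad W=\sum_{r=0}^{\omega-1}\wick{Z^r},\qquad\varrho=\frac1\omega\Delta WW^T\Delta .
\]
Then $\varrho\succeq0$, $\tr\Delta^2=1$ and $\|\Delta\|^2\lesssim1/\delta$. Lemma \ref{wick} gives
\begin{equation}\label{expand}
\frac{WW^T}\omega=\sum_{r,s<\omega}\Big(1-\frac{\max(r,s)}\omega\Big)\wick{Z^r(Z^T)^s}+Q_0,\qquad\|Q_0\|_2\to0 .
\end{equation}
In particular $\E\tr\varrho\to1$.

By \eqref{HS}, the two terms with $r+s=1$ contribute $\sum_jb_jG_j/\sqrt{D'}$ to $\mu(\varrho)$, where
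\begin{equation}\label{bj}
\begin{aligned}
b_j&=2\Big(1-\frac1\omega\Big)w^{-3/2}\sum_{i,i'}\zeta_j(i,i')\sqrt{u_{[i]}u_{[i']}R_j(i',i)}\\
&=(1+O(\omega^{-1}))\,\Lambda\sqrt{s_j/\theta_j}.
\end{aligned}
\end{equation}
The second equality follows from \eqref{blocks} and \eqref{kkt}. Let $\mathcal B:P_{n,2k}\to M'$ multiply $H_{2k-2j}$ by $\sqrt{D'}/b_j$ for $j\in\cJ$, and annihilate the other components. We claim that
\begin{equation}\label{linear}
\E|\mathcal B\mu(\varrho)-G'|^2=o(D).
\end{equation}

By \eqref{blocks} and \eqref{bj}, the symmetric operator $X=(\delta/D)\Delta(\mathcal BG')\Delta$ is admissible. For every deterministic operator $Q$ on $V$,
\[
|\mathcal B\mu(\Delta Q\Delta)|^2=(D/\delta)^2\,\E\langle X,Q\rangle^2\lesssim(D/\delta)\hs Q^2 .
\]
Thus $Q_0$ contributes $o(D)$ in mean square. The constant term of \eqref{expand} contributes nothing, since $\mu(\Delta^2)=1$. The linear terms give exactly $G'$. By decoupling, a term with $r+s\ge2$ contributes at most a constant times
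\[
(D/\delta)^2\tr\big(\Phi_X\Phi_Z^r(\Phi_Z^T)^s\big)\lesssim(D/\delta)^2(\tr|\Phi_X|^3)^{1/3}(\tr|\Phi_Z|^3)^{2/3}.
\]
This is $o(D)$ by Lemma \ref{flat} and \eqref{Phi}, which proves \eqref{linear}.

\emph{The volume.}
Let $\cE$ be the ellipsoid of Lemma \ref{ellipsoid}. Put $t=1/\omega$ and $K=(1+t)\tS+t\cE$. For $j\in\cJ$ we have $e_j\gtrsim\sqrt{s_j}\asymp b_j$, so $\mathcal B\cE$ contains a ball of radius $\gtrsim\sqrt D$. By Markov's inequality, $\tr\varrho\le1+t$ with probability at least $t/3$. Together with \eqref{linear} this gives $\PP(G'\in\mathcal BK)\ge t/4$ for large $m$. By Lemma \ref{basic}(b), the projection of $K$ onto $M'$ has volume radius at least $(1-o(1))\exp\E'\log b_J$.

Each fiber of $K+t\cE$ over this projection contains a translate of $t\cE\cap(M')^\perp$. The unit ball of $M$ is contained in the product of the unit balls of $M'$ and $(M')^\perp$. Therefore
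\[
\log\vr(K+t\cE)\ge\E\,1_{\{J\in\cJ\}}\log b_J+\E\,1_{\{J\notin\cJ\}}\log(te_J)-o(1).
\]
In the first expectation use \eqref{bj} and $\E'\log\theta_J=0$. In the second use the Cauchy--Schwarz inequality and Lemma \ref{ellipsoid}. By Lemma \ref{mean}, the right side is at least $\log(\Lambda\Sigma)-O(\omega^{-1/2})-o(1)$.

Finally, $K+t\cE\subset(1+3t)\tS-2t\tS$. Lemma \ref{basic}(a) and \eqref{Lambda} give
\[
\vr\tS\ge\big(1-O(\omega^{-1/2})-o(1)\big)\,\psi(\tau)\,\Sigma .
\]
Letting $\omega\to\infty$ completes the proof of Theorem \ref{thmS}.

\section{Sums of $2k$-th Powers of Linear Forms}

We use Reznick's operator, as in \cite{blek}. Let $c=\int x_1^{2k}d\sigma$ and
\[
(Tf)(y)=\frac1c\int f(x)\langle x,y\rangle^{2k}\,d\sigma(x).
\]
Then $Tq_x=c^{-1}\langle x,\cdot\rangle^{2k}-1$. Thus $T$ maps the body $Q$ of Section 5 onto $\tL$. By the Funk--Hecke formula (see also \cite{blek2}), the eigenvalue of $T$ on $H_{2k-2j}$ is
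\[
t_j=\frac{k!\,\Gamma(k+n/2)}{j!\,\Gamma(2k-j+n/2)}=\binom{2k+\nu}{k}^{-1}\binom{2k+\nu}{j}.
\]
Hence $\vr\tL=\vr Q\cdot\prod_jt_j^{p_j}$, and Theorem \ref{thmL} follows from \eqref{Q}.

\end{document}
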